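\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\cP}{\mathcal{P}^*}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title[A short proof of stability for parabolic point sources]
{A Short Proof of the Stability Estimates for Point Sources in Parabolic Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang, Jin, Kian and Triki showed that boundary observations of an advection-diffusion equation determine the location of a point source with Lipschitz stability, and its time-dependent amplitude with logarithmic stability. We give an elementary proof of their theorem. It applies Green's formula to an explicit adjoint solution, a product of three one-dimensional factors, which vanishes at the final time. No Carleman estimate, controllability result or extension in time is needed. The result is also stronger: only the $L^2$ norm of the data appears, and the location estimate holds even if the source is never switched off. The companion results in the plane and in an interval are recovered as well.

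\smallskip\noindent
\textbf{Key words}: inverse source problem, point source, stability estimate, parabolic equation, backward heat kernel.

\smallskip\noindent
\textbf{Mathematics subject classification 2020}: 35R30, 35K20.
\end{abstract}
\maketitle

\section{Introduction}
A pollutant released at a fixed site is carried by the flow and spreads by diffusion. When its concentration can be recorded only on the boundary of a region, one would like to know how accurately the record reveals the site and the history of the release.

Let $\Omega\subset\R^d$ ($d=1,2,3$) be a bounded domain with a $C^2$ boundary, let $T>0$, and put $Q=\Omega\times(0,T)$ and $\Sigma=\partial\Omega\times(0,T)$. The concentration $u$ solves
\begin{equation}\label{eq1}
\left\{\begin{aligned}
\partial_tu-\Delta u+A\cdot\nabla u+\mu u&=\sum_{k=1}^N\lambda_k(t)\delta_{x_k}&&\mbox{in }Q,\\
\partial_\nu u&=0&&\mbox{on }\Sigma,\\
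u(\cdot,0)&=u_0&&\mbox{in }\Omega,
\end{aligned}\right.
\end{equation}
in the transposition sense. The constants $A\in\R^d$ and $\mu\in\R$ and the initial state $u_0\in H^1(\Omega)$ are given. The locations $x_k\in\Omega$ and the amplitudes $\lambda_k\in L^2(0,T)$ are to be found from $u|_\Sigma$.

Uniqueness for sources that are switched off before the time $T$ goes back to El Badia and Ha-Duong \cite{EH}, and stability for known amplitudes to Komornik and Yamamoto \cite{KY}. Huang, Jin, Kian and Triki \cite{HJKT} proved stability when both the location and the amplitude are unknown. The main obstacle is that testing \eqref{eq1} against an adjoint solution produces a term containing the unobserved state $u(\cdot,T)$. In \cite{EH,QWYY} the unobserved state is handled by boundary control. In \cite{HJKT} it is bounded through improved regularity and a Carleman estimate from \cite{IY}, after which the solution is continued to all positive times and Laplace transformed. L\"u and Wang \cite{LW} recently reproved the estimates of \cite{HJKT} and extended them to stochastic equations. Their argument, the shortest earlier one that we know, avoids the continuation in time but still rests on the Carleman bound for $u(\cdot,T)$.

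In this work we choose the adjoint solution so that $u(\cdot,T)$ never appears. In dimension three, each coordinate is given one task. An affine factor, along the line through the two candidate locations, separates them. An exponential factor in the second coordinate selects a time frequency. A backward heat kernel in the third coordinate, with its pole outside $\overline\Omega$, makes the product vanish at $t=T$. The two locations have the same third coordinate, so the kernel merely multiplies both amplitudes by the same known positive weight.

The factors themselves are not new. Products of affine and exponential functions are the test functions of \cite{HJKT,LW}, and we follow these papers in splitting the amplitude into low and high frequencies. Yamatani and Ohnaka \cite{YO} used one-dimensional backward heat kernels, singular on a plane outside the domain, to reconstruct instantaneous point sources; see the account in \cite[Section 1]{Ik}. Our contribution is the observation that multiplying these functions, in orthogonal directions, removes the need for any bound on the final state.

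Section \ref{sec:main} states the results and compares them with \cite{HJKT}. Section \ref{sec:prelim} contains Green's formula and a lemma on Fourier transforms, and Section \ref{sec:proof} contains the proofs of the theorems.

\section{Main results}\label{sec:main}
Let $u^1$ and $u^2$ solve \eqref{eq1} for two configurations of sources and the same $u_0$. Fix $T_1\in(0,T)$ and set
$$\gamma=\norm{u^1-u^2}_{L^2(\Sigma)},\qquad \Phi(\epsilon)=\big(\ln(3+\epsilon^{-1})\big)^{-2}\quad(\epsilon>0),\qquad\Phi(0)=0.$$
The number $\gamma$ is well defined by Proposition \ref{p1}, and $\Phi$ is continuous and increasing. When $N=1$, we denote the two sources by $\lambda^j(t)\delta_{x^j}$, $j=1,2$, and impose the a priori conditions of \cite{HJKT}: for some $s\in(0,\frac12)$ and $M,r_\star>0$,
\begin{gather}
\lambda^1-\lambda^2\in H^1_0(0,T),\qquad\norm{\lambda^1}_{H^s(0,T)}+\norm{\lambda^1-\lambda^2}_{H^1(0,T)}\leq M,\label{upper}\\
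\norm{\lambda^1}_{L^2(0,T)}\geq r_\star.\label{lower}
\end{gather}

\subsection{Recovery in the space}
The main theorem concerns one source in dimension three.

\begin{Thm}\label{t1}
Let $d=3$ and $N=1$, and assume \eqref{upper} and \eqref{lower}. Then
\begin{align}
|x^1-x^2|&\leq C\gamma,\label{loc}\\
\norm{\lambda^1-\lambda^2}_{L^2(0,T_1)}&\leq C\Phi(\gamma),\label{amp}
\end{align}
where $C$ depends only on $\Omega$, $A$, $\mu$, $T$, $T_1$, $s$, $M$ and $r_\star$. In particular, if the amplitudes vanish on $(T_1,T)$, then $\norm{\lambda^1-\lambda^2}_{L^2(0,T)}\leq C\Phi(\gamma)$.
\end{Thm}

This contains \cite[Theorem 2.1]{HJKT}. There the amplitudes vanish after some time $T_0<T_1$, and $\gamma$ is replaced by the larger quantity $\gamma+\norm{u^1-u^2}_{H^1(S\times(T_1,T))}$, with $S\subset\partial\Omega$ open and nonempty. The authors of \cite{HJKT} leave open whether switching off the source can be avoided. Theorem \ref{t1} shows that it can, for the location and for the amplitude up to any time $T_1<T$.

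\subsection{Recovery in the plane}
The next two statements contain \cite[Theorems 2.3 and 2.2]{HJKT}, respectively.

\begin{Thm}\label{t2}
Theorem \ref{t1} also holds for $d=2$.
\end{Thm}

\begin{Thm}\label{t3}
Let $d=2$ and $\mu=-|A|^2/4$. For $j=1,2$, let $u^j$ have the source $\sum_{k=1}^N\lambda^j_k(t)\delta_{x^j_k}$, with all amplitudes vanishing on $(T_1,T)$. Assume that $|\int_0^T\lambda^1_k\d t|\geq r_2>0$ for all $k$, and that $|x^1_k-x^1_l|\geq\delta_0>0$ for $k\neq l$. Then
$$\max_k\min_l|x^1_k-x^2_l|\leq C\gamma^{1/N},$$
where $C$ depends only on $\Omega$, $A$, $T$, $T_1$, $r_2$ and $\delta_0$.
\end{Thm}

\subsection{Recovery in an interval}
The last statement contains \cite[Theorem 2.4]{HJKT}.

\begin{Thm}\label{t4}
Let $d=N=1$ and $\mu=-|A|^2/4$. Assume \eqref{upper}, that both amplitudes vanish on $(T_1,T)$, and that $|\int_0^T\lambda^1\d t|\geq r_2>0$. Then \eqref{loc} and \eqref{amp} hold, with $C$ depending only on $\Omega$, $A$, $T$, $T_1$, $M$ and $r_2$.
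\end{Thm}

Theorems \ref{t3} and \ref{t4} play no part in the proof of Theorem \ref{t1}. They are included to show that none of the four results of \cite{HJKT} needs a Carleman estimate. With the larger data norm, both have been sharpened in other respects in \cite{LW}.

\section{Preliminary properties}\label{sec:prelim}
We write $D=\operatorname{diam}\Omega$, $\kappa=\mu+|A|^2/4$ and
\begin{gather*}
\cP v=-\partial_tv-\Delta v-A\cdot\nabla v+\mu v,\qquad\cB v=\partial_\nu v+(A\cdot\nu)v,\\
X=\{v\in H^1(0,T;L^2(\Omega))\cap L^2(0,T;H^2(\Omega)):\ v(\cdot,T)=0\}.
\end{gather*}
Test functions may be complex valued, and all pairings are bilinear. Since $H^2(\Omega)\subset C(\overline\Omega)$ for $d\leq3$, the functional
$$\Lambda(v)=\sum_{k=1}^N\int_0^T\lambda_k(t)v(x_k,t)\d t$$
is bounded on $X$. The points $x_k$ need not be distinct.

\begin{definition}\label{def}
The solution of \eqref{eq1} in the transposition sense is the unique $u\in L^2(Q)$ such that
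$$\int_Qu\,\cP v\d x\d t=\Lambda(v)+\int_\Omega u_0\,v(\cdot,0)\d x\quad\mbox{for all $v\in X$ with $\cB v=0$ on $\Sigma$}.$$
\end{definition}

This is the usual notion of solution \cite{LM}.\footnote{The printed \cite[Definition 3.1]{HJKT} omits $u_0$ and also asks for $v(\cdot,t)\in H^1_0(\Omega)$. The test space given here is the one used in the proof of \cite[Theorem 3.1]{HJKT}.} The only property of it that we need is the following form of Green's formula.

\begin{prop}\label{p1}
Let $u$ solve \eqref{eq1} with $u_0=0$, and place the origin in $\Omega$. Then $u$ agrees near $\Sigma$ with an element of $L^2(0,T;H^1(\Omega))$, and so has a trace in $L^2(\Sigma)$. If $w\in C^\infty(\overline Q)$ satisfies
\begin{equation}\label{back}
\partial_tw+\Delta w=0\quad\mbox{in }Q,\qquad w(\cdot,T)=0,
\end{equation}
then, with $C$ depending only on $D$, $|\partial\Omega|$, $|A|$, $\mu$ and $T$,
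\begin{equation}\label{green}
\Big|\sum_{k=1}^Ne^{-A\cdot x_k/2}\int_0^Te^{\kappa t}\lambda_k(t)w(x_k,t)\d t\Big|\leq C\norm{u}_{L^2(\Sigma)}\sup_\Sigma\,(|w|+|\nabla w|).
\end{equation}
\end{prop}

\begin{proof}
Take $\theta\in C^\infty(\overline\Omega)$ equal to $1$ near $\partial\Omega$ and to $0$ at every $x_k$. The commutator
$$\mathcal Cv:=\theta\cP v-\cP(\theta v)=2\nabla\theta\cdot\nabla v+(\Delta\theta+A\cdot\nabla\theta)v$$
is of first order, so $\psi\mapsto\int_\Omega u\,\mathcal C\psi\d x$ defines an element of $L^2(0,T;H^1(\Omega)')$. Every right-hand side in this space admits a variational solution, by Lions' theorem \cite[Theorem 10.9]{B}. Thus there is $U\in L^2(0,T;H^1(\Omega))\cap H^1(0,T;H^1(\Omega)')$ with $U(\cdot,0)=0$ such that, for almost every $t$,
$$\langle\partial_tU,\psi\rangle+\int_\Omega\big(\nabla U\cdot\nabla\psi+(A\cdot\nabla U+\mu U)\psi\big)\d x=\int_\Omega u\,\mathcal C\psi\d x,\qquad\psi\in H^1(\Omega).$$
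Let $v\in X$. Taking $\psi=v(\cdot,t)$ and integrating by parts in $x$ and $t$ gives
$$\int_QU\,\cP v+\int_\Sigma U\,\cB v=\int_Qu\,\mathcal Cv.$$
The function $(1-\theta)v$ vanishes near $\Sigma$, so it is admissible in Definition \ref{def}. This gives
$$\int_Q(1-\theta)u\,\cP v=\Lambda(v)-\int_Qu\,\mathcal Cv.$$
Adding the two identities, we find
\begin{equation}\label{id}
\int_Q\big(U+(1-\theta)u\big)\cP v+\int_\Sigma U\,\cB v=\Lambda(v),\qquad v\in X.
\end{equation}
Restricted to those $v$ with $\cB v=0$, this says that $U+(1-\theta)u$ is the transposition solution $u$. Hence $U=\theta u$, which proves the first claim.

Now take $v=e^{\kappa t-A\cdot x/2}w\in X$. Then $\cP v=-e^{\kappa t-A\cdot x/2}(\partial_tw+\Delta w)=0$, and \eqref{id} becomes $\Lambda(v)=\int_\Sigma u\,\cB v$. The Cauchy--Schwarz inequality yields \eqref{green}.
\end{proof}

Next we record the standard frequency splitting, with $\widehat f(\tau)=\int_\R f(t)e^{-i\tau t}\d t$.

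\begin{lem}\label{l1}
Let $\alpha,b,m>0$ and $\epsilon\geq0$. If $\norm{f}_{H^\alpha(\R)}\leq m$ and $|\widehat f(\tau)|\leq m\epsilon\,e^{b\sqrt{|\tau|}}$ on $\R$, then
$$\norm{f}_{L^2(\R)}\leq C\,\Phi(\epsilon)^\alpha,$$
where $C$ depends only on $\alpha$, $b$ and $m$.
\end{lem}

\begin{proof}
The cases $\epsilon=0$ and $\epsilon\geq1$ are immediate. Otherwise let $L=\ln(3+\epsilon^{-1})$, so that $\epsilon\leq4e^{-L}$. Splitting Plancherel's identity at $|\tau|=R:=(L/(2b))^2$ gives
\[\norm{f}_{L^2(\R)}^2\leq m^2\big(R\epsilon^2e^{2b\sqrt R}+R^{-2\alpha}\big)\leq m^2\big(16Re^{-L}+R^{-2\alpha}\big)\leq CL^{-4\alpha}.\qedhere\]
\end{proof}

\section{Proofs of the main results}\label{sec:proof}
We apply Proposition \ref{p1} to $u=u^1-u^2$. We write $x=(y_1,\ldots,y_d)$ and $b=D+1$. For $\tau\in\R$, we denote by $\zeta$ a square root of $i\tau$.

When $N=1$, we choose orthonormal coordinates in which
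$$x^2=0,\qquad x^1=(h,0,\ldots,0),\qquad h=|x^1-x^2|.$$
This preserves the form of \eqref{eq1} and the constant in \eqref{green}, and $|x|\leq D$ on $\overline\Omega$. We denote by $A_1$ the first component of $A$ in these coordinates.

\subsection{Proof of Theorem \ref{t1}}
The proof has three steps.

\smallskip\noindent\textbf{Step 1}: the test function. Consider the backward heat kernel
$$K(y,t)=\frac1{\sqrt{T-t}}\exp\Big(-\frac{(y+2D)^2}{4(T-t)}\Big),\qquad|y|\leq D,\quad0\leq t<T.$$
Since $y+2D\geq D$, it extends smoothly to $t=T$, with $K(\cdot,T)=0$. For $\tau\in\R$, and for $p(y)=y$ or $p(y)=1$, let
\begin{equation}\label{test}
w(x,t)=p(y_1)\cdot e^{\zeta y_2-i\tau t}\cdot K(y_3,t).
\end{equation}
Each factor solves the one-dimensional backward heat equation in its own variable, so $w$ satisfies \eqref{back}. Moreover,
$$|w|+|\nabla w|\leq C(1+|\zeta|)e^{D|\zeta|}\leq Ce^{b\sqrt{|\tau|}}\quad\mbox{on }\overline Q.$$

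The weight $g(t)=e^{\kappa t}K(0,t)$ is smooth on $[0,T]$ and positive on $[0,T)$. Let $f_j=g\lambda^j$, extended by zero to $\R$. Both sources lie on the line $y_2=y_3=0$, so \eqref{green} reads
\begin{equation}\label{two}
\big|e^{-A_1h/2}p(h)\widehat f_1(\tau)-p(0)\widehat f_2(\tau)\big|\leq C\gamma\,e^{b\sqrt{|\tau|}}.
\end{equation}
The choice $p(y)=y$ gives
\begin{equation}\label{F1}
h\,|\widehat f_1(\tau)|\leq C\gamma\,e^{b\sqrt{|\tau|}},\qquad\tau\in\R.
\end{equation}
The choice $p(y)=1$, combined with $|e^{-A_1h/2}-1|\leq Ch$ and \eqref{F1}, gives
\begin{equation}\label{F2}
|\widehat f_1(\tau)-\widehat f_2(\tau)|\leq C\gamma\,e^{b\sqrt{|\tau|}},\qquad\tau\in\R.
\end{equation}

\smallskip\noindent\textbf{Step 2}: the location. We may assume that $h>0$. H\"older's inequality and the embedding $H^s(0,T)\subset L^{2/(1-2s)}(0,T)$ give $\norm{\lambda^1}_{L^2(T-\eta,T)}\leq CM\eta^s$ for $\eta\in(0,T)$. Fix $\eta$ with $CM\eta^s\leq r_\star/2$. By \eqref{lower},
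$$\norm{f_1}_{L^2(\R)}\geq c_0:=\frac{r_\star}2\min_{[0,T-\eta]}g>0.$$
Since $s<\frac12$, extension by zero is bounded from $H^s(0,T)$ to $H^s(\R)$ \cite[Chapter 1, Theorem 11.4]{LM}, so $\norm{f_1}_{H^s(\R)}\leq CM$. By \eqref{F1}, Lemma \ref{l1} applies to $f_1$ with $\alpha=s$ and $\epsilon=\gamma/h$, and yields
$$c_0\leq C\,\Phi(\gamma/h)^s.$$
As $\Phi$ is continuous and $\Phi(0)=0$, this bounds $\gamma/h$ from below by a positive constant, which is \eqref{loc}.

\smallskip\noindent\textbf{Step 3}: the amplitude. By \eqref{upper}, $g(\lambda^1-\lambda^2)\in H^1_0(0,T)$ and $\norm{f_1-f_2}_{H^1(\R)}\leq CM$. By \eqref{F2}, Lemma \ref{l1} applies to $f_1-f_2$ with $\alpha=1$ and $\epsilon=\gamma$. Hence
$$\Big(\min_{[0,T_1]}g\Big)\norm{\lambda^1-\lambda^2}_{L^2(0,T_1)}\leq\norm{f_1-f_2}_{L^2(\R)}\leq C\,\Phi(\gamma),$$
which is \eqref{amp}.\qed

\subsection{Proof of Theorem \ref{t2}}
In the plane, the first two factors of \eqref{test} have to share a coordinate. Take
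$$w(x,t)=p(y_1)e^{-i\tau t}K(y_2,t),\qquad p(y)=\zeta^{-1}\sinh(\zeta y)\quad\mbox{or}\quad p(y)=e^{\zeta y},$$
where the first choice means $p(y)=y$ if $\tau=0$. These two profiles are used for $d=1$ in \cite{LW}. Since $p''=i\tau p$, the function $w$ satisfies \eqref{back}, and \eqref{two} follows as before.

With $a=h\sqrt{|\tau|/2}$, the Taylor series of $\cosh$ and $\cos$ give
$$|\sinh(\zeta h)|^2=\tfrac12(\cosh2a-\cos2a)\geq2a^2=|\zeta h|^2.$$
Thus the first choice has $|p(h)|\geq h$ and $p(0)=0$, and gives \eqref{F1}. Since $|e^{(\zeta-A_1/2)h}-1|\leq Che^{b\sqrt{|\tau|}}$, the second choice and \eqref{F1} give \eqref{F2} with $2b$ in place of $b$. Steps 2 and 3 are unchanged.\qed

\subsection{Proof of Theorems \ref{t3} and \ref{t4}}
Here $\kappa=0$, and the hypotheses involve unweighted integrals of the amplitudes. We therefore replace $K$ by Tychonoff's series \cite{Ty}, built on a Gevrey cutoff as in the flatness method of control theory \cite{MRR}. By \cite[Theorem 1.3.5]{H}, there is $\chi\in C^\infty(\R)$ with $\chi=1$ on $(-\infty,T_1]$, $\chi=0$ on $[T,\infty)$ and $\norm{\chi^{(j)}}_\infty\leq C^{j+1}(j!)^{3/2}$ for all $j\geq0$. Set
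$$E_\tau(y,t)=\sum_{n=0}^\infty\frac{(-1)^ny^{2n}}{(2n)!}\,\partial_t^n\big(\chi(t)e^{-i\tau t}\big).$$
For complex $y$ with $|y|\leq b$, Leibniz's rule and the inequality $\binom nj\leq\binom{2n}{2j}$ show that this series is dominated by
$$\sum_{j=0}^\infty\frac{b^{2j}\norm{\chi^{(j)}}_\infty}{(2j)!}\ \sum_{l=0}^\infty\frac{b^{2l}|\tau|^l}{(2l)!}\leq Ce^{b\sqrt{|\tau|}}.$$
The same argument gives uniform convergence after any number of differentiations in $t$, and Cauchy's estimates control the derivatives in $y$. So $E_\tau$ is smooth on $[-D,D]\times[0,T]$, and satisfies $|E_\tau|+|\partial_yE_\tau|\leq Ce^{b\sqrt{|\tau|}}$ there. Termwise computation gives
$$\partial_tE_\tau+\partial_y^2E_\tau=0,\qquad E_\tau(\cdot,T)=0,\qquad E_\tau(y,t)=e^{-i\tau t}\cosh(\zeta y)\quad\mbox{for }t\leq T_1.$$
Finally, the classical Galilean operators $Y_j=y_j-2t\partial_{y_j}$ commute with $\partial_t+\Delta$, and hence preserve \eqref{back}.

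\smallskip\noindent\textbf{Proof of Theorem \ref{t3}.}
Place the origin in $\Omega$, and identify $x$ with $z=y_1+iy_2$ and $x^j_l$ with $z^j_l$. Note that $N$ is bounded in terms of $D$ and $\delta_0$. Fix $k$ and, as in \cite{HJKT}, let
$$P(z)=\prod_{l\neq k}(z-z^1_l)\prod_{l=1}^N(z-z^2_l).$$
The function $w=P(Y_1+iY_2)E_0(y_1,t)$ satisfies \eqref{back}, and $|w|+|\nabla w|\leq C$ on $\overline Q$. On holomorphic functions, $Y_1+iY_2$ acts as multiplication by $z$. Since $E_0=1$ for $t\leq T_1$, we have $w=P(z)$ for $t\leq T_1$. Only the source at $x^1_k$ therefore contributes to \eqref{green}, and
$$r_2\,\delta_0^{N-1}\min_l|x^1_k-x^2_l|^N\leq\Big|P(z^1_k)\int_0^T\lambda^1_k\d t\Big|\leq C\gamma.$$
Taking $N$th roots completes the proof.\qed

\smallskip\noindent\textbf{Proof of Theorem \ref{t4}.}
The function $w=Y_1E_0$ equals $y_1$ for $t\leq T_1$, so \eqref{green} gives $r_2h\leq C\gamma$. This is \eqref{loc}. Extend the amplitudes by zero to $\R$. With $w=E_\tau$, \eqref{green} gives
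$$\big|e^{-A_1h/2}\cosh(\zeta h)\widehat{\lambda^1}(\tau)-\widehat{\lambda^2}(\tau)\big|\leq C\gamma\,e^{b\sqrt{|\tau|}}.$$
We have $|e^{-A_1h/2}\cosh(\zeta h)-1|\leq Che^{b\sqrt{|\tau|}}$, $|\widehat{\lambda^1}|\leq M\sqrt T$ and $h\leq C\gamma$. Hence $|\widehat{\lambda^1}(\tau)-\widehat{\lambda^2}(\tau)|\leq C\gamma e^{b\sqrt{|\tau|}}$, and Lemma \ref{l1} with $\alpha=1$ yields \eqref{amp}.\qed

\section{Conclusion}
The stability estimates for one parabolic point source follow from Green's formula, the test function \eqref{test} and Plancherel's identity. The method uses constant coefficients and data on the whole boundary, as does \cite{HJKT}. It does not address variable coefficients or data on a part of the boundary.

\end{document}
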